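# Which spectral triples are limits of finite ones?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the closure of the finite spectral triples in Latrémolière's spectral propinquity. Membership depends only on the C\*-algebra and the odd K-homology class of the Dirac operator. If the algebra is nuclear or satisfies the UCT, the condition is that the algebra be MF and the class lie in the closure of zero. In particular, the Dirac triple of a closed spin manifold or of a quantum torus is a limit of finite triples exactly when the dimension is even. The approximating algebras may be prescribed in advance. For fuzzy tori we also prove convergence of explicit nearest-neighbour operators, with no twist and, in even dimension, no amplification.

## 1. Introduction

A *spectral triple* $(A,H,D)$ consists of a unital C\*-algebra $A\subset B(H)$ and a self-adjoint operator $D$ with compact resolvent, such that $L(a)=\|[D,a]\|$ is finite on a dense subspace of $A_{sa}$. Here $L(a)=\infty$ unless $a$ preserves $\operatorname{dom}D$. The triple is *metric* if Connes' distance
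$$\mathrm{mk}_L(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:L(a)\le1\}$$
induces the weak\* topology on states. It is *finite* if $\dim H<\infty$.

The spectral propinquity [L1, L2] is a distance on metric spectral triples. One of its main purposes is to say when matrix models converge to a continuum geometry. All limits of triples below refer to it.

### Earlier results

- Kerr and Li [KL, Theorem 5.10] characterized MF algebras as limits of matrix algebras for an operator Gromov–Hausdorff distance. Their Lip-norms need not come from Dirac operators.
- Latrémolière [L3] proved that certain spectral triples on fuzzy tori converge. The limit is not the flat triple.
- Rieffel [R2] constructed invariant Dirac operators on the matrix algebras attached to coadjoint orbits. Their metrics converge, but he observed that the triples do not converge to the geometric triple.
- Latrémolière [L4] approximated an amplification of the flat triple of a quantum torus by *twisted* triples, in an extension of the propinquity. The twists are described as essential for this problem in [L5].
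- Spectral truncations [CvS] replace C\*-algebras by operator systems.

I know of no earlier general existence theorem for the spectral propinquity, and no earlier obstruction coming from the Dirac operator.

### Results

A *finite model* of a separable unital C\*-algebra $A$ is a sequence of finite-dimensional C\*-algebras $A_n$ with maps $\phi_n:A\to A_n$ such that:

- the $\phi_n$ induce a unital \*-homomorphism $A\to\prod A_n/\bigoplus A_n$;
- $\|\phi_n(a)\|\to\|a\|$ for all $a$.

The algebra is *MF* if it has a finite model [BK]. One may then take the $A_n$ to be full matrix algebras.

Write $[D]\in K^1(A)=KK^1(A,\mathbb C)$ for the class of $D$. Any grading is forgotten, so $[D]=0$ for an even triple. Call a class *infinitesimal* if it lies in the closure of $\{0\}$ for the natural topology on K-homology. Section 2 gives a concrete description.

**Theorem A.** *For a metric spectral triple $(A,H,D)$ the following are equivalent.*

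1. *It is a limit of metric spectral triples over finite-dimensional C\*-algebras.*
2. *It is a limit of finite metric spectral triples over full matrix algebras.*
3. *$A$ is the limit of a sequence $B_1\to B_2\to\cdots$ of separable unital MF algebras and surjective \*-homomorphisms, such that $[D]$ pulls back to an infinitesimal class on each $B_k$.*

*If $A$ is nuclear or satisfies the UCT, these are also equivalent to:*

4. *$A$ is MF and $[D]$ is infinitesimal.*

**Theorem B.** *Let $(A,H,D)$ be metric with $[D]$ infinitesimal, and let $(A_n,\phi_n)$ be any finite model of $A$.*

*(a) For large $n$ there are finite metric triples $(A_n,H_n,D_n)$ converging to $(A,H,D)$. Moreover, for some $r_n\to\infty$, the operators $D_n$ and $D$ have the same eigenvalues in $[-r_n,r_n]$, with multiplicity.*

*(b) Suppose also that the triple is even and equivariant for a compact group $\Gamma$ which preserves the grading. Suppose that $\Gamma$ acts continuously on $A$ and on each $A_n$, with $\sup_g\|\alpha_g\phi_n(a)-\phi_n(\alpha_ga)\|\to0$ for all $a$. Then the triples in (a) can be chosen $\Gamma$-equivariant.*

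**Corollary C.**

1. *The Dirac triple of a closed connected Riemannian spin or spin$^c$ manifold, and the flat triple of a quantum torus, both with irreducible spinors, are limits of finite triples if and only if the dimension is even. In odd dimension they have positive distance from the class of all metric triples over finite-dimensional algebras.*
2. *In even dimension one may use any finite model. Examples are functions on increasingly dense finite sets, Berezin–Toeplitz matrix algebras, and fuzzy tori. In particular, fuzzy spheres carry $SU(2)$-invariant Dirac operators converging to the round sphere's Dirac triple. The analogous statement holds for invariant spin$^c$ Dirac operators on integral coadjoint orbits.*
3. *For any metric triple, $(A,H\oplus H,D\oplus-D)$ is a limit of finite triples if and only if $A$ is MF.*

The odd-dimensional statement is a version of the Nielsen–Ninomiya theorem [NN] which assumes no lattice and no translation invariance.

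For tori there are explicit operators. Let $k=k(n)\in\mathbb N^d$ with $\min_jk_j\to\infty$, and put $\mathbb Z^d_k=\prod_j\mathbb Z/k_j$. Let $\sigma_n$ be normalized 2-cocycles on $\mathbb Z_k^d$ converging pointwise to a cocycle $\sigma$ on $\mathbb Z^d$.

Let $\gamma_1,\dots,\gamma_N$, with $N>d$, be anticommuting self-adjoint unitaries on a finite-dimensional space $S$, and put $c(v)=\sum v^i\gamma_i$ for $v\in\mathbb R^N$. Choose nonzero $v_1,\dots,v_d\in\mathbb R^N$, orthogonal to the basis vectors $e_1,\dots,e_d$, such that
$$\langle v_i,v_j\rangle\ge0,\qquad \Big|\sum_j t_jv_j\Big|\le|t|\quad(t\in\mathbb R^d).$$
On $\ell^2(\mathbb Z_k^d)\otimes S$, let $D_n$ be multiplication by $c(h_n(m))$, where
$$h_n(m)=\sum_{j=1}^d\frac{k_j}{2\pi}\big(\sin x_j\,e_j+(1-\cos x_j)\,v_j\big),\qquad x_j=\frac{2\pi m_j}{k_j}.$$

**Theorem D.** *The triples $(C^*(\mathbb Z^d_k,\sigma_n),\ell^2(\mathbb Z^d_k)\otimes S,D_n)$ are metric for large $n$ and converge to $(C^*(\mathbb Z^d,\sigma),\ell^2(\mathbb Z^d)\otimes S,\sum_j m_j\gamma_j)$.*

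For even $d$, take irreducible spinors, let $\gamma_{d+1}$ be the chirality, and put $v_j=we_{d+1}$ with $0<w\le d^{-1/2}$. Then $D_n$ is Wilson's operator [W], and the limit is the flat triple itself. This solves the problem of [L4] without twist or amplification. The choice $v_j=-e_{d+j}$ gives the operator $D_k^0$ of [L4], so that operator also converges without its twist.

The operators in Theorem B are not canonical, and we give no rate of convergence. The spectral propinquity does not record gradings or real structures, and our approximants need not have them.

## 2. Preliminaries

A *symmetry* is a self-adjoint unitary. Put $p_r=1_{[-r,r]}(D)$ and $F=\operatorname{sign}D$, with $\operatorname{sign}0=1$. Fix a state $\mu$ of $A$. For a metric triple, the set
$$\mathcal L=\{a\in A_{sa}:L(a)\le1,\ \mu(a)=0\}$$
is compact [R1], and together with $1$ it spans a dense subspace. Fix an even function $g_0\in C_c^\infty(-2,2)$ with $0\le g_0\le1$ and $g_0=1$ on $[-1,1]$.

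**Commutators.** Suppose $h$ is bounded and $h'(x)=\int e^{isx}d\nu(s)$. The bound $\|[e^{isD},a]\|\le|s|\,\|[D,a]\|$ gives the standard estimate
$$\|[h(D),a]\|\le\|\nu\|\,\|[D,a]\|.\tag{2.1}$$
In particular, if $h'\in C_c^\infty$, then
$$\|[h(D/t),a]\|\le c_h t^{-1}\|[D,a]\|.\tag{2.2}$$
Smoothing the sign function, we also get a universal constant $c$ such that
$$\|[\operatorname{sign}Y,a]\|\le c\,\|[Y,a]\|\quad\text{whenever }Y=Y^*,\ |Y|\ge\tfrac12.\tag{2.3}$$

**Ultraproducts.** The letter $\omega$ denotes a free ultrafilter on $\mathbb N$. A statement holds for all large $n$ if and only if it holds for $\omega$-most $n$, for every $\omega$. Write $A_\omega=\prod_\omega A_n$ and $H_\omega=\prod_\omega H_n$. The algebra $\prod_\omega B(H_n)$ acts faithfully on $H_\omega$ and contains its compact operators. By Gram–Schmidt, an isometry from a finite-dimensional space into $H_\omega$ lifts to isometries into $H_n$ for $\omega$-most $n$.

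A finite model gives an embedding $\Phi:A\to A_\omega$. By the Bartle–Graves theorem, we may and do choose the $\phi_n$ equicontinuous and \*-preserving. Then $(\phi_n(a_n))$ represents $\Phi(a)$ whenever $\lim_\omega a_n=a$. The defining asymptotic relations of the model hold uniformly on compact sets.

**K-homology.** We use the following facts for separable unital $B$.

**(K1)** If an odd Fredholm module has class zero, then after adding a degenerate module it is operator homotopic to a degenerate module [Bl, §§17–18].

**(K2)** A class $x\in K^1(B)$ is infinitesimal if and only if there is $y\in KK^1(B,C(\mathbb N\cup\{\infty\}))$ with $y(j)=x$ for all $j\in\mathbb N$ and $y(\infty)=0$ [Da, Theorem 3.5].

By split exactness, this says that some Kasparov $B$–$c_0$ module has all its fibres in the class $x$. Compress by the image of $1$, take the real part of the operator, and take its sign in all but finitely many fibres. The condition becomes:

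> $x$ is represented by each member of a sequence of Fredholm modules $(\rho_j,G_j)$, where $\rho_j$ is unital, $G_j$ is a symmetry, and $\|[G_j,\rho_j(b)]\|\to0$ for all $b$.

**(K3)** Infinitesimal classes pair trivially with $K_1(B)$ and with every $K_1(B;\mathbb Z/m)$. The converse holds if $B$ satisfies the UCT [Da, Theorem 4.1].

**(K4)** E-theory has a topology in which the closure of zero is described as in (K2). The quotient $EL=E/\overline{\{0\}}$ satisfies $EL(\varinjlim B_k,C)=\varprojlim EL(B_k,C)$ [CS, Theorems A and B].

The connection between the closure of zero and quasidiagonality goes back to Brown, Douglas and Fillmore, L. G. Brown, and Salinas; see [Sa].

## 3. Convergence in terms of ultraproducts

We recall the definition from [L1, L2], in the form given in [L4, §4.2]. A *tunnel* between metric triples $(A_i,H_i,D_i)$, $i=1,2$, consists of the following data.

- Two Leibniz quantum compact metric spaces $(\mathfrak D,\mathsf T)$ and $(\mathfrak E,\mathsf Q)$.
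- A $\mathfrak D$–$\mathfrak E$ C\*-correspondence with a densely defined norm $\mathsf N\ge\|\cdot\|$ whose unit ball is compact, such that
$$\mathsf N(d\zeta)\le(\|d\|+\mathsf T(d))\mathsf N(\zeta),\qquad \mathsf Q(\Re\langle\zeta,\chi\rangle),\ \mathsf Q(\Im\langle\zeta,\chi\rangle)\le2\mathsf N(\zeta)\mathsf N(\chi).\tag{3.1}$$
- Surjective morphisms of correspondences $(\Psi_i,\pi_i,\theta_i)$ onto $(H_i,A_i,\mathbb C)$. The quotient of $\mathsf T$ must be $L_i$, and the quotient of $\mathsf N$ must be the graph norm $\|\xi\|_{D_i}=\|\xi\|+\|D_i\xi\|$.

Call it an *$\varepsilon$-tunnel* if the following hold.

**(T1)** For $i=1,2$, the states of $A_i$ are $\varepsilon$-dense in the states of $\mathfrak D$ for $\mathrm{mk}_{\mathsf T}$. Every state of $\mathfrak E$ is within $\varepsilon$ of $\theta_i$ for $\mathrm{mk}_{\mathsf Q}$.

**(T2)** If $\mathsf N(\zeta)\le1$, there is $\tilde\zeta$ with $\mathsf N(\tilde\zeta)\le1$ and
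$$|\langle e^{isD_1}\Psi_1\zeta,\Psi_1\chi\rangle-\langle e^{isD_2}\Psi_2\tilde\zeta,\Psi_2\chi\rangle|\le\varepsilon\,\mathsf N(\chi)$$
for all $\chi$ and all $0\le s\le1/\varepsilon$. The same holds with the indices exchanged.

A sequence converges when it is joined to its limit by $\varepsilon_n$-tunnels with $\varepsilon_n\to0$. Allowing larger fixed constants in the Leibniz inequalities changes none of the proofs below.

**Proposition 3.1.** *Let $(A,H,D)$ be metric, and let $(A_n,H_n,D_n)$ be spectral triples with $\dim A_n<\infty$. They are metric for $\omega$-most $n$ and converge along $\omega$ to $(A,H,D)$ if and only if there are a unital embedding $\Phi:A\to A_\omega$ and an isometry $V:H\to H_\omega$ such that:*

- **(C1)** *$\Phi(a)V=Va$ for all $a\in A$.*
- **(C2)** *$(f(D_n))_\omega=Vf(D)V^*$ for all $f\in C_0(\mathbb R)$.*
- **(C3)** *Every bounded self-adjoint sequence with $L_n(b_n)\le1$ represents an element of $\Phi(A)$.*
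- **(C4)** *For $a$ in a dense subset of $\{L\le1\}$, the element $\Phi(a)$ has a self-adjoint representative with $\lim_\omega L_n(a_n)\le1$.*

*If the triples converge, one can arrange that (C4) holds for every $a$ with $L(a)\le1$.*

*Proof of necessity.* Take $\varepsilon_n$-tunnels with $\lim_\omega\varepsilon_n=0$. Unprimed maps go to the $n$-th triple and primed maps go to the limit. For self-adjoint $d$, (T1) and (3.1) give
$$\|d\|\le\min(\|\pi_nd\|,\|\pi'_nd\|)+\varepsilon_n\mathsf T(d),\tag{3.2}$$
$$|\langle\Psi_n\zeta,\Psi_n\chi\rangle-\langle\Psi_n'\zeta,\Psi_n'\chi\rangle|\le4\varepsilon_n\mathsf N(\zeta)\mathsf N(\chi).\tag{3.3}$$

Consider the bounded sequences $d=(d_n)$ whose real and imaginary parts have bounded $\mathsf T$. By the Leibniz inequality they form a \*-algebra. On it define
$$\pi(d)=(\pi_nd_n)\in A_\omega,\qquad \pi'(d)=\lim_\omega\pi_n'd_n\in A.$$
The limit exists because $\mathcal L$ is compact. Both maps are unital \*-homomorphisms. By (3.2) applied to $d^*d$, we have $\|\pi(d)\|=\|\pi'(d)\|$.

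Any element of Lip-norm at most $1$, on either side of the $n$-th tunnel, has a lift with $\mathsf T\le1+1/n$. The norm of this lift is controlled by (3.2). Hence $\pi'(d)\mapsto\pi(d)$ extends to an embedding $\Phi$ satisfying (C3), and (C4) for all $a$.

Similarly, for sequences $\zeta=(\zeta_n)$ with bounded $\mathsf N$, put $\Psi\zeta=(\Psi_n\zeta_n)\in H_\omega$ and $\Psi'\zeta=\lim_\omega\Psi_n'\zeta_n\in H$. By (3.3), the formula $V\Psi'\zeta=\Psi\zeta$ defines an isometry on $H$. Its range contains every sequence with bounded graph norms. The first inequality in (3.1) gives (C1).

Put $U_s=(e^{isD_n})_\omega$. Passing to the limit in (T2), we find for each $\zeta$ a $\tilde\zeta$ such that
$$V^*U_sV\Psi'\zeta=e^{isD}\Psi'\tilde\zeta\qquad(s\ge0).$$
Setting $s=0$ shows that $\Psi'\tilde\zeta=\Psi'\zeta$. So the compression $V^*U_sV=e^{isD}$ is unitary, which forces $U_sV=Ve^{isD}$. This identity then holds for all real $s$.

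If the $\xi_n$ have bounded graph norms, the paths $s\mapsto e^{isD_n}\xi_n$ are uniformly Lipschitz. We may therefore integrate against $\hat f$, obtaining $(f(D_n))_\omega V=Vf(D)$ for real $f\in C_c^\infty$. The self-adjoint operator $(f(D_n))_\omega$ has range in $VH$, because it produces sequences with bounded graph norms. This proves (C2) for such $f$, and then for all $f$ by linearity and density.

*Proof of sufficiency.* **Step 1: Lipschitz balls.** Suppose $(b_n)$ represents $\Phi(a)$ and $L_n(b_n)\le1$. Take $f\in C_c(\mathbb R)$ with $0\le f\le1$, and put $f_1(x)=xf(x)$. Applying (C1) and (C2) to $f(D_n)[D_n,b_n]f(D_n)$ gives
$$\|f_1(D)af(D)-f(D)af_1(D)\|\le1.$$
So the form of $[D,a]$ has norm at most $1$ on the core $\bigcup_rp_rH$. Since $D$ is self-adjoint, $L(a)\le1$.

The unit balls of the $L_n$ are uniformly bounded modulo scalars, for $\omega$-most $n$. Otherwise there would be self-adjoint contractions $b_n$ with $\pm1\in\operatorname{sp}b_n$ and $\lim_\omega L_n(b_n)=0$. They would represent $\Phi(a)$ for a nonscalar $a$ with $L(a)=0$, which is impossible. Hence the triples are metric for $\omega$-most $n$, and:

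$(*)$ Every sequence with $L_n(b_n)\le1$ represents, after adding scalars, an element of $\Phi(\mathcal L)$.

**Step 2: the tunnel.** The construction follows Latrémolière's bridges. Fix $0<\varepsilon<1$ and put $g=g_0(\cdot/t)$. Choose $t\ge2/\varepsilon$ so large that:

- $\|[g(D),a]\|\le\frac\varepsilon2L(a)$ for all $a$;
- the density matrices on $p_tH$ give an $\varepsilon$-dense set of states of $A$.

The second condition can be met because normal states are weak\* dense and the state space is compact.

By (C2), we can lift $V|_{p_{2t}H}$ to isometries $V_n$ with range in $1_{[-3t,3t]}(D_n)H_n$. Put $R=R_n=V_ng(D)$. Then $R^*R=g(D)^2$, and (C2) gives, for $\omega$-most $n$,
$$\|D_nR-RD\|\le\varepsilon^2/4,\qquad\|RR^*-g(D_n)^2\|\le\varepsilon/4.\tag{3.4}$$
If $(a_n)$ represents $\Phi(a)$, the operators $a_nR-Ra$ are supported on a fixed finite-dimensional space. So (C1) gives
$$\lim_\omega\|a_nR-Ra\|=\|[a,g(D)]\|\le\tfrac\varepsilon2L(a).\tag{3.5}$$
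On $A_n\oplus A$, $H_n\oplus H$ and $\mathbb C^2$ respectively, define
$$\mathsf T(b,a)=\max\{L_n(b),\,L(a),\,\varepsilon^{-1}\|bR-Ra\|\},$$
$$\mathsf N(\xi,\eta)=\max\{\|\xi\|_{D_n},\,\|\eta\|_D,\,\varepsilon^{-1}\|\xi-R\eta\|\},\qquad\mathsf Q(z,w)=\frac{|z-w|}{2\varepsilon}.$$
The seminorm $\mathsf T$ is Leibniz and lower semicontinuous, and its unit ball is compact modulo scalars. So it defines a quantum compact metric space [R1]. The unit ball of $\mathsf N$ is compact. The first inequality in (3.1) follows from
$$b\xi-Ra\eta=b(\xi-R\eta)+(bR-Ra)\eta.$$

For vectors of graph norm at most $1$ we have $\|(1-g(D)^2)\eta\|\le1/t$, and therefore
$$|\langle\xi,\xi'\rangle-\langle\eta,\eta'\rangle|\le\|\xi-R\eta\|+\|\xi'-R\eta'\|+\varepsilon.\tag{3.6}$$
This gives the second inequality in (3.1). By (3.4), $\|e^{isD_n}R-Re^{isD}\|\le\varepsilon$ for $0\le s\le1/\varepsilon$. So (3.6) also gives (T2) with constant $4\varepsilon$ and $\tilde\zeta=\zeta$.

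**Step 3: quotients.** Put $\kappa=(1+\varepsilon^2/4)^{-1}$. By (3.4), $\mathsf N(\kappa R\eta,\eta)\le1$ if $\|\eta\|_D\le1$, and $\mathsf N(\xi,\kappa R^*\xi)\le1$ if $\|\xi\|_{D_n}\le1$. So $\mathsf N$ has the required quotients.

For $\omega$-most $n$, every $b$ with $L_n(b)\le1$ has a partner $a$ with $\mathsf T(b,a)\le1$. Indeed, a sequence of counterexamples would contradict $(*)$ and (3.5). In the other direction, take a finite $\varepsilon/4$-net for $\mathcal L$ consisting of elements as in (C4). Rescale their representatives so that $L_n\le1$. By (3.5), these supply a partner for every $a\in\mathcal L$, for $\omega$-most $n$. So $\mathsf T$ has the required quotients.

**Step 4: states.** A density matrix $\varrho$ on $p_tH$ defines a state $\nu$ of $A$, and $V_n\varrho V_n^*$ defines a state $\nu_n$ of $A_n$. Since
$$\nu_n(b)-\nu(a)=\operatorname{Tr}\big(\varrho V_n^*(bR-Ra)\big),$$
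we have $\mathrm{mk}_{\mathsf T}(\nu_n,\nu)\le\varepsilon$.

Given arbitrary states $\psi_n$ of $A_n$, choose such a $\nu$ within $\varepsilon$ of $(\lim_\omega\psi_n)\circ\Phi$. By $(*)$, $\lim_\omega\mathrm{mk}_{L_n}(\psi_n,\nu_n)\le\varepsilon$. So the states $\nu_n$ are $2\varepsilon$-dense for $\omega$-most $n$.

Thus each state of either algebra is within $3\varepsilon$ of a state of the other. Taking convex combinations gives (T1). We have constructed a $4\varepsilon$-tunnel for $\omega$-most $n$. ∎

## 4. The obstruction

**Proposition 4.1.** *Condition (1) of Theorem A implies condition (3), and implies that $A$ is MF.*

*Proof.* Take $\Phi$ and $V$ from Proposition 3.1. Choose smooth real functions $f,g$ with $f^2+g^2=1$ and $f=\pm1$ near $\pm\infty$. Write $f_t=f(\cdot/t)$ and $g_t=g(\cdot/t)$. Lift the finite-rank operator $Vg_t(D)$ to operators $R_{t,n}:H\to H_n$ supported on the range of $g_t(D)$. On $H\oplus H_n$ put
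$$Y_{t,n}=\begin{pmatrix}f_t(D)&R_{t,n}^*\\R_{t,n}&-f_t(D_n)\end{pmatrix}.$$
This is a finite-rank perturbation of $F\oplus-\operatorname{sign}D_n$. By (C2), applied to $g_t$ and $f_tg_t$,
$$\lim_\omega\|Y_{t,n}^2-1\|=0.$$

Let $A_0$ be a countable dense unital \*-subalgebra over $\mathbb Q(i)$ inside the span of $\{L<\infty\}$. For each $a\in A_0$, use (C4) to choose a representative $(a_n)$ of $\Phi(a)$ with $\|[D_n,a_n]\|$ bounded. By (2.2) and the equality in (3.5),
$$\lim_\omega\|[Y_{t,n},a\oplus a_n]\|\le c_a/t,$$
where $c_a$ does not depend on $t$.

Only countably many conditions are involved, so we can choose $n_1<n_2<\cdots$ such that:

- the maps $a\mapsto a_{n_j}$ extend to a finite model of $A$;
- $\|Y_{j,n_j}^2-1\|\le3/4$ for all $j$;
- $\|[Y_{j,n_j},a\oplus a_{n_j}]\|\to0$ for all $a\in A_0$.

In particular $A$ is MF.

Let $B_k\subset\prod_{j\ge k}A_{n_j}$ consist of the sequences which represent an element of $A$ in this model, and let $q_k:B_k\to A$ be the quotient map. Each $B_k$ is separable, unital and residually finite-dimensional, hence MF. Dropping the first coordinate gives surjections $B_k\to B_{k+1}$ with limit $A$.

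For $j\ge k$, let $B_k$ act on $H\oplus H_{n_j}$ by $\rho_j(b)=q_k(b)\oplus b_j$, and put $G_j=\operatorname{sign}Y_{j,n_j}$. Then $G_j$ is a compact perturbation of $F\oplus-\operatorname{sign}D_{n_j}$. Since $K^1(A_{n_j})=0$, the module $(\rho_j,G_j)$ represents $q_k^*[D]$. By (2.3) and density, $\|[G_j,\rho_j(b)]\|\to0$ for every $b\in B_k$. By (K2), $q_k^*[D]$ is infinitesimal. ∎

## 5. The construction

The operator $D_n$ will be a direct sum $X_n\oplus Z_n$. The first summand reproduces $D$ at low energy with almost no increase in Lipschitz constants. The second has only large eigenvalues. It forces every Lipschitz element of $A_n$ to come approximately from $A$.

For finite-dimensional $A_n$, let $L^2(A_n)$ be the GNS space of a faithful trace, and put $K_n=L^2(A_n)^{\oplus n}$.

**Lemma 5.1.** *Let $C\subset A_\omega$ be a separable unital C\*-subalgebra, and let $\rho$ be a unital representation of $C$ on a separable Hilbert space. There is an isometry $U$ into $K_\omega$ with $U\rho(c)=cU$ for all $c\in C$.*

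*Proof.* Consider the states of $C$ of the form $\lim_\omega\mu_n$, where $\mu_n$ is a state of $A_n$. They form a convex set, which is weak\* closed by a diagonal argument. For each self-adjoint $c$, one of them takes the value $\max\operatorname{sp}c$. By Hahn–Banach, they are all the states of $C$.

Each $\mu_n$ is a vector state on $L^2(A_n)$. Hence every cyclic representation of $C$ embeds in $\prod_\omega L^2(A_n)$. The space $K_\omega$ contains infinitely many orthogonal copies of this space. ∎

The next lemma uses a quasicentrality argument of the kind found in [DE].

**Lemma 5.2.** *Let $B$ be separable and unital. Let $q:B\to A$ be a unital \*-homomorphism such that $q^*[D]$ is infinitesimal. Given a compact set $\mathcal C\subset B$ and $\delta>0$, there are a unital representation $\sigma$ of $B$ on a separable space $H'$, a symmetry $G$ on $H'$, and a symmetry $F'$ on $H\oplus H'$, such that $F'-(F\oplus G)$ is compact and*
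$$\|[G,\sigma(b)]\|\le\delta,\qquad\|[F',q(b)\oplus\sigma(b)]\|\le\delta\qquad(b\in\mathcal C).$$

*Proof.* By (K2), represent $-q^*[D]$ by a module $(\sigma,G)$ satisfying the first estimate. Put $\rho=q\oplus\sigma$. The module $(\rho,F\oplus G)$ has class zero.

Apply (K1), and absorb the degenerate summand into $(\sigma,G)$. Compress by the image of $1$ and take real parts. We obtain a norm-continuous path of self-adjoint operators $F_s$, with $F_s^2-1$ and $[F_s,\rho(b)]$ compact. Here $F_1=F\oplus G$, and $F_0$ is a symmetry commuting with $\rho$.

Call $s$ *good* if there are symmetries $F^{(i)}$ with $F^{(i)}-F_s$ compact and $\|[F^{(i)},\rho(b)]\|\to0$ for all $b$. Clearly $0$ is good.

Suppose that $s$ is good and $\|F_t-F_s\|\le\frac12$. Let $(e_i)$ be an approximate unit of the compact operators which is quasicentral for $\rho(B)$. Put
$$Y_i=F^{(i)}+(1-e_i)(F_t-F_s)(1-e_i).$$
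Then $|Y_i|\ge\frac12$, and $Y_i-F_t$ is compact. Also $\|[Y_i,\rho(b)]\|\to0$, because $[F_t-F_s,\rho(b)]$ is compact. Since $Y_i^2-1$ is compact, so is $\operatorname{sign}Y_i-Y_i$. By (2.3), $t$ is good.

After finitely many steps we find that $1$ is good. The commutators converge to zero uniformly on $\mathcal C$, which proves the lemma. ∎

**Proposition 5.3 (low energy).** *Let $q:B\to A$ be as in Lemma 5.2, and let $(A_n,\phi_n)$ be a finite model of $B$. Let $\mathcal C\subset B_{sa}$ be compact, with $L(q(b))\le1$ on $\mathcal C$, and let $r,\varepsilon>0$. For all large $n$ there are a unital representation of $A_n$ on a finite-dimensional space $M_n$, a self-adjoint operator $X_n$ on $M_n$, and an isometry $W_n:p_rH\to M_n$, such that:*

- **(W1)** *$X_nW_n=W_nD$ and $W_nW_n^*=1_{[-r,r]}(X_n)$;*
- **(W2)** *$\|[X_n,\phi_n(b)]\|\le1+\varepsilon$ for $b\in\mathcal C$;*
- **(W3)** *$\|W_n^*\phi_n(b)W_n-p_rq(b)p_r\|\le\varepsilon$ for $b\in\mathcal C$.*

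*Proof.* It suffices to prove this for $\omega$-most $n$. Choose $R>r$ with $\frac{R+r}{R-r}\le1+\frac\varepsilon2$. Let $h$ be the odd function with
$$h'(x)=\frac{(R-|x|)_+-(r-|x|)_+}{R-r}.$$
Then $h(x)=x$ on $[-r,r]$, and $|h(x)|>r$ elsewhere. For $\pm x\ge R$ we have $h(x)=\pm m$, where $m=(R+r)/2$. The two triangular functions in the formula are positive definite, so (2.1) gives
$$\|[h(D),a]\|\le(1+\tfrac\varepsilon2)L(a).\tag{5.1}$$

Apply Lemma 5.2 with $\delta<\min(\varepsilon,\varepsilon/(12m))$. Put
$$\rho=q\oplus\sigma,\qquad Y=h(D)\oplus mG,\qquad C=Y-mF'.$$
The operator $C$ is compact and $\|C\|\le2m$. For $b\in\mathcal C$ we have $\|[C,\rho(b)]\|\le1+\frac\varepsilon2+2m\delta$.

By Lemma 5.1, choose an isometry $U:H\oplus H'\to K_\omega$ intertwining $\rho$ and $\Phi$. Let $M_n=K_n\oplus K_n$, let $J=1\oplus-1$ on this space, and let $P=(1+F')/2$. Define an isometry into $M_\omega$ by
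$$W\xi=(UP\xi,\ U(1-P)\xi).$$
Then $JW=WF'$, and $\|\Phi(b)W-W\rho(b)\|\le\delta$ on $\mathcal C$. Since $C$ is compact, the operator
$$X=mJ+WCW^*$$
belongs to $\prod_\omega B(M_n)$. As $J$ commutes with $\Phi(B)$, we get for $b\in\mathcal C$
$$\|[X,\Phi(b)]\|\le\|[C,\rho(b)]\|+2\|C\|\delta\le1+\tfrac\varepsilon2+6m\delta<1+\varepsilon.$$
Moreover $XW=WY$, and $X=mJ$ on the orthogonal complement of the range of $W$. So $X$ has finite spectrum, and $1_{[-r,r]}(X)=Wp_rW^*$.

Lift $W|_{p_rH}$ to isometries $W_n$, and lift $X$ to self-adjoint operators $X_n'$. With $e_n=W_nW_n^*$, put
$$X_n=W_nDW_n^*+(1-e_n)X_n'(1-e_n).$$
This is again a lift of $X$. For $\omega$-most $n$, its second block has no spectrum in $[-r,r]$, which gives (W1).

The ultraproduct versions of (W2) and (W3) hold with strict inequality. Compactness of $\mathcal C$ and equicontinuity of the $\phi_n$ then give (W2) and (W3) for $\omega$-most $n$. ∎

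The next argument is related to Voiculescu's bicommutant theorem and to Farah's ultraproduct version of it [F].

**Proposition 5.4 (high energy).** *Let $(A_n,\phi_n)$ be a finite model of $A$. Suppose that $M_n,X_n,W_n$ satisfy (W1) with $r=r_n\to\infty$, and that $W_n^*\phi_n(a)W_n\to a$ weakly for $a\in\mathcal L$. Suppose that there are uniformly bounded sets $\mathcal L_n\subset(A_n)_{sa}$ such that*
$$\|[X_n,c]\|\le1\quad(c\in\mathcal L_n),\qquad\textstyle\prod_\omega\mathcal L_n=\Phi(\mathcal L)\quad\text{for every }\omega.$$
*Then there are operators $Z_n\ge r_n+1$ on finite-dimensional representations $M_n'$ of $A_n$ such that the triples $(A_n,M_n\oplus M_n',X_n\oplus Z_n)$ are eventually metric and converge to $(A,H,D)$.*

*Proof.* Choose a finite subset $\mathcal X_n$ which is $1$-dense in the compact set
$$\Omega_n=\{x\in B(K_n)_{sa}:\ \|x\|\le n,\ \ \|[x,c]\|\le1\text{ for all }c\in\mathcal L_n\}.$$
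On $M_n'=\bigoplus_{x\in\mathcal X_n}K_n$ put
$$Z_n=\bigoplus_{x\in\mathcal X_n}(x+n+r_n+1),\qquad D_n=X_n\oplus Z_n.$$
Fix $\omega$. We check the conditions of Proposition 3.1.

The $W_n$ induce an isometry $V$ with $V^*\Phi(a)V=a$ for all $a\in A$. Expanding $\|(\Phi(a)V-Va)\xi\|^2$ gives (C1). For $f\in C_c(\mathbb R)$ and large $n$ we have $f(D_n)=W_nf(D)W_n^*$, which gives (C2). Condition (C4) holds because $L_n\le1$ on $\mathcal L_n$.

For (C3), let $b=(b_n)$ be bounded and self-adjoint with $L_n(b_n)\le1$. Suppose that $b\notin\Phi(A)$, and let $C=C^*(\Phi(A),b)$. By Hahn–Banach, some bounded functional on $C$ vanishes on $\Phi(A)$ but not on $b$. It is a matrix coefficient of a unital representation $\rho$ on a separable space. Hence $\rho(b)\notin\rho(\Phi(A))''$. After scaling, there is a self-adjoint $z$ commuting with $\rho(\Phi(A))$ such that
$$\|[z,\rho(b)]\|>1+4\|b\|.$$

Let $(e_i)$ be an approximate unit of the compact operators, quasicentral for $\rho(C)$. For large $i$, the compact operator $y=e_ize_i$ satisfies
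$$\sup_{a\in\mathcal L}\|[y,\rho\Phi(a)]\|<1,\qquad\|[y,\rho(b)]\|>1+4\|b\|.$$
The first inequality uses compactness of $\mathcal L$. The second uses the strong convergence $e_ize_i\to z$.

Take $U$ from Lemma 5.1, and lift $UyU^*$ to a bounded self-adjoint sequence $(y_n)$. We have $[UyU^*,c]=U[y,\rho(c)]U^*$ for $c\in C$. Since $\prod_\omega\mathcal L_n=\Phi(\mathcal L)$, it follows that for $\omega$-most $n$,
$$y_n\in\Omega_n,\qquad\|[y_n,b_n]\|>1+4\|b_n\|.$$
Choose $x\in\mathcal X_n$ within distance $1$ of $y_n$. Then
$$\|[x,b_n]\|>1+2\|b_n\|,\tag{5.2}$$
contradicting $L_n(b_n)\le1$. ∎

## 6. Proofs of Theorems A and B and Corollary C

### Theorem B(a)

Apply Proposition 5.3 with $B=A$, $\mathcal C=\mathcal L$, $r=r_n$ and $\varepsilon=1/r_n$, letting $r_n\to\infty$ slowly enough. Put $\mathcal L_n=(1+1/r_n)^{-1}\phi_n(\mathcal L)$. Equicontinuity gives $\prod_\omega\mathcal L_n=\Phi(\mathcal L)$. Proposition 5.4 now applies. The statement about eigenvalues follows from (W1) and $Z_n\ge r_n+1$. ∎

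### Theorem A

The implication (2)⇒(1) is trivial, and (1)⇒(3) is Proposition 4.1.

**(3)⇒(2).** Let $\beta_k:B_1\to B_k$ and $q:B_1\to A$ be the canonical maps. By Bartle–Graves, choose a continuous \*-preserving section $s$ of $q$. Choose increasing compact sets $\mathcal C_k\subset B_1$ which contain $s(\mathcal L)$ and $1$, and whose union is a dense \*-subalgebra.

For each $k$, take a finite model $(\psi_{k,n})_n$ of $B_k$ by full matrix algebras. Apply Proposition 5.3 with $\mathcal C=\beta_ks(\mathcal L)$, $r=k$ and $\varepsilon=1/k$. Choose $n(k)$ so large that its conclusions hold, and so that the map $\chi_k=\psi_{k,n(k)}\beta_k$ has the following properties on $\mathcal C_k$, up to an error $1/k$:

- it is unital, additive and multiplicative;
- it is homogeneous for scalars of modulus at most $k$;
- $\|\chi_k(b)\|=\|\beta_kb\|$ and $\|\chi_k(b)-\chi_k(b')\|=\|\beta_k(b-b')\|$.

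Since $\|\beta_kb\|\to\|q(b)\|$, the formula $q(b)\mapsto(\chi_k(b))_k$ defines a finite model of $A$ by full matrix algebras.

Put $\mathcal L_k=(1+1/k)^{-1}\chi_k(s(\mathcal L))$. The last property above and the continuity of $s$ give $\prod_\omega\mathcal L_k=\Phi(\mathcal L)$. Conditions (W1)–(W3) supply the other hypotheses of Proposition 5.4, which proves (2).

**Condition (4).** It implies (3), by taking $B_k=A$. Conversely, assume (1)–(3). Then $A$ is MF by Proposition 4.1.

Suppose $A$ satisfies the UCT. K-theory, with or without coefficients, commutes with inductive limits. So (K3), applied to the $B_k$, shows that all pairings of $[D]$ vanish. By (K3) for $A$, the class $[D]$ is infinitesimal.

Suppose $A$ is nuclear. By (K2) and (K4), the pullback of $[D]$ vanishes in each $EL(B_k,C_0(\mathbb R))$. Hence $[D]$ vanishes in $EL(A,C_0(\mathbb R))$. Since $KK(A,\cdot)=E(A,\cdot)$ for nuclear $A$, (K2) shows that $[D]$ is infinitesimal. ∎

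### Theorem B(b)

Let $\gamma$ be the grading, and let $v_g$ be the representation of $\Gamma$ on $H$. Choose $\mu$ invariant, so that $\mathcal L$ is invariant. Define $K_n$ using an invariant trace, so that it carries a covariant representation $u_g$. We make Propositions 5.3 and 5.4 equivariant, with $B=A$ and $\mathcal C=\mathcal L$.

*Low energy.* Put $w=2r(1-g_0(\cdot/t))$, with $t\ge r$ large. Let $h$ be as in (5.1), but equal to the identity on $[-2t,2t]$. Put $\psi=h\cdot g_0(\cdot/t')$, with $t'\ge2t$ large. By (2.2) and (5.1), we can arrange that
$$Y=\psi(D)+\gamma w(D)$$
satisfies $\|[Y,a]\|\le1+\frac34\varepsilon$ on $\mathcal L$.

We have $Y^2=\psi(D)^2+w(D)^2$. So $Y=D$ on $p_rH$, and $Y$ has no spectrum in $[-r,r]$ on the orthogonal complement. The operator $C=Y-2r\gamma$ is invariant and has finite rank. Choose $p=p_{r'}$, with $r'\ge r$, such that $C=pCp$ and $\|(1-p)aC\|\le\varepsilon/10$ on $\mathcal L$.

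Define $W$ as in Proposition 5.3, with $H'=0$ and $F'=\gamma$. It now intertwines $A$ and $\Phi(A)$ exactly. Lift $W|_{pH}$ to isometries $W_n^0$ with $JW_n^0=W_n^0\gamma$. Define equivariant isometries $W_n:pH\to L^2(\Gamma,K_n\oplus K_n)$ by
$$(W_n\xi)(g)=u_gW_n^0v_g^*\xi.$$
Here $\Gamma$ acts by left translation tensored with $u$, and $A_n$ acts pointwise. The range lies in $M_n=E_n\otimes(K_n\oplus K_n)$, where $E_n$ is a finite-dimensional invariant space of matrix coefficients.

Asymptotic equivariance of the model gives $\lim_\omega W_n^*\phi_n(a)W_n=pap$ for all $a\in A$. Applying this to $a\in\mathcal L$ and to $a^2$, we get
$$\lim_\omega\|(\phi_n(a)W_n-W_npa)C\|=\|(1-p)aC\|\le\varepsilon/10.$$
So the invariant operators $X_n=2rJ+W_nCW_n^*$ satisfy
$$\lim_\omega\|[X_n,\phi_n(a)]\|\le1+\tfrac34\varepsilon+\tfrac15\varepsilon<1+\varepsilon.$$
Also $X_nW_n=W_nY$, and $X_n=2rJ$ on the orthogonal complement of the range of $W_n$. Hence $X_n$ and $W_n|_{p_rH}$ satisfy (W1)–(W3) for $\omega$-most $n$.

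*High energy.* Diagonalize as in part (a), and replace $\mathcal L_n$ by its $\Gamma$-orbit. The hypotheses of Proposition 5.4 remain valid.

Choose a finite-dimensional left-invariant space $E\subset L^2(\Gamma)$ containing a unit vector $f$ such that
$$\Big\|\int|f(g)|^2u_gxu_g^*\,dg-x\Big\|\le1\qquad(x\in\mathcal X_n).$$
This is possible by the Peter–Weyl theorem. In the definition of $Z_n$, replace $x$ by the compression $\tilde x$ to $E\otimes K_n$ of multiplication by $g\mapsto u_gxu_g^*$.

The operator $\tilde x$ is invariant, has norm at most $n$, and satisfies $\|[\tilde x,c]\|\le1$ on $\mathcal L_n$. Moreover $\|[\tilde x,b]\|\ge\|[x,b]\|-2\|b\|$. So (5.2) still gives a contradiction, and the proof of Proposition 5.4 goes through. ∎

### Corollary C

The triples in (1) are metric [C, R1], and their algebras satisfy the UCT. These algebras are MF: restrict functions to finite sets, or use fuzzy tori. In even dimension the triple is graded, so $[D]=0$ and Theorem B applies.

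Let the manifold have odd dimension $d$. Pull back a generator of $K^1(S^d)$ along a map of degree one. By the index theorem for Toeplitz operators [BD], its pairing with $[D]$ is $\pm1$.

For a quantum torus of odd dimension, deform the cocycle to the trivial one. The evaluation maps of the resulting field $\mathcal A$ over $[0,1]$ are isomorphisms on K-theory [ELPW]. The flat operator defines a class in $KK^1(\mathcal A,C[0,1])$. So its index pairing is nonzero, because it is nonzero for the ordinary torus.

In both cases, (K3) and Theorem A exclude approximation. This proves (1).

The Berezin–Toeplitz maps form a finite model [BMS], and they are equivariant for coadjoint orbits. So (2) follows from Theorem B. Finally, $[D\oplus-D]=0$, so (3) follows from Theorem B and Proposition 4.1. ∎

## 7. Proof of Theorem D

Write $\lambda_n^p$ and $\lambda^p$ for the canonical unitaries of $A_n=C^*(\mathbb Z^d_k,\sigma_n)$ and $A=C^*(\mathbb Z^d,\sigma)$. Thus $\lambda^p\delta_m=\sigma(p,m)\delta_{m+p}$. Fix $\omega$. We check the conditions of Proposition 3.1.

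**(C1).** By universality, $\Phi(\lambda^p)=(\lambda_n^p)$ defines a \*-homomorphism. The isometry $V(\delta_m\otimes s)=(\delta_m\otimes s)_n$ satisfies (C1). In particular $\Phi$ is injective.

**(C2).** This is the usual resolvent convergence of Wilson operators; compare [CGJ]. Put $\beta=\min_j|v_j|\in(0,1]$, and represent $m$ with $|m_j|\le k_j/2$. Since $\langle v_i,v_j\rangle\ge0$,
$$|h_n(m)|^2\ge\beta^2\sum_j\Big(\frac{k_j}{2\pi}\Big)^2\big(\sin^2x_j+(1-\cos x_j)^2\big)\ge\Big(\frac{2\beta}\pi\Big)^2|m|^2.$$
So for $f\in C_c(\mathbb R)$, the operators $f(D_n)$ are supported on a fixed finite set of modes. On each mode $h_n(m)\to m$. This proves (C2).

**(C3).** Taking the anticommutator of $[D_n,b]$ with $\gamma_j$, for $j\le d$, gives
$$\|[\sin x_j,b]\|\le\frac{2\pi}{k_j}L_n(b).$$
The twisted right translations $\delta_m\mapsto\sigma_n(m,p)\delta_{m+p}$ commute with $A_n$. Conjugating by them gives the same bound for $\sin(x_j+\vartheta)$, whenever $\vartheta\in\frac{2\pi}{k_j}\mathbb Z$.

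For $k_j\ge3$, the average of $2ie^{-i\vartheta}\sin(x_j+\vartheta)$ over these $\vartheta$ is $e^{ix_j}$. Hence
$$\|[e^{ix_j},b]\|\le\frac{4\pi}{k_j}L_n(b).$$
The unitaries $e^{ix_j}$ implement the generators of the dual action $\alpha$. Telescoping gives
$$\|\alpha_z(b)-b\|\le2\ell(z)L_n(b),\qquad\ell(z)=\sum_j|\arg z_j|.$$

As in [R1], average $\alpha_z(b_n)$ over the finite dual group against the Fejér kernel $F_M$. For large $n$, the result is a combination of the $\lambda_n^p$ with $|p_j|\le M$, with coefficients bounded by $\|b_n\|$. So a bounded sequence with $L_n(b_n)\le1$ lies within $2\int_{\mathbb T^d}F_M\,\ell$ of $\Phi(A)$. Letting $M\to\infty$ proves (C3).

**(C4).** By Fejér averaging, trigonometric polynomials are dense in $\{L\le1\}$. Let $a=\sum a_p\lambda^p$ be one of them. Put $a_n=\sum a_p\lambda_n^p$ and $\partial_ja=\sum p_ja_p\lambda^p$. Then
$$L(a)=\Big\|\sum_j\partial_ja\otimes\gamma_j\Big\|.$$

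For $x\in\mathbb T^d$, define $T_x:\mathbb R^d\to\mathbb R^N$ by $T_xe_j=\cos x_j\,e_j+\sin x_j\,v_j$. This map is a contraction, since
$$|T_xt|^2=\sum_jt_j^2\cos^2x_j+\Big|\sum_jt_j\sin x_j\,v_j\Big|^2\le|t|^2.$$
For fixed $p$, Taylor's formula gives $h_n(m+p)-h_n(m)=T_xp+o(1)$, uniformly in $m$. Therefore
$$[D_n,a_n]=\sum_j(\partial_ja)_n\,c(T_xe_j)+o(1).$$

In the ultraproduct, the unitaries $e^{ix_j}$ commute with each other and with $\Phi(A)$. Together they define a \*-homomorphism on $C(\mathbb T^d)\otimes A\otimes\operatorname{End}S$. It is contractive, so
$$\lim_\omega\|[D_n,a_n]\|\le\sup_x\Big\|\sum_j\partial_ja\otimes c(T_xe_j)\Big\|.\tag{7.1}$$

Extend $T_x$ by zero to a contraction of $\mathbb R^N$. It is then a convex combination of orthogonal matrices $O$. Writing $O$ as a product of reflections gives a unitary $u$ with $c(Ov)=\pm u\,c(v)u^*$, where the sign does not depend on $v$. So the right side of (7.1) is at most $L(a)$. The real parts of the $a_n$ therefore satisfy (C4).

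Proposition 3.1 applies for every $\omega$, which proves the theorem. ∎

## References

- [BD] P. Baum, R. G. Douglas, *K homology and index theory*, Proc. Sympos. Pure Math. 38 (1982).
- [BK] B. Blackadar, E. Kirchberg, *Generalized inductive limits of finite-dimensional C\*-algebras*, Math. Ann. 307 (1997).
- [Bl] B. Blackadar, *K-theory for operator algebras*, 2nd ed., Cambridge, 1998.
- [BMS] M. Bordemann, E. Meinrenken, M. Schlichenmaier, *Toeplitz quantization of Kähler manifolds and gl(N), N→∞ limits*, Comm. Math. Phys. 165 (1994).
- [C] A. Connes, *Compact metric spaces, Fredholm modules, and hyperfiniteness*, Ergodic Theory Dynam. Systems 9 (1989).
- [CGJ] H. Cornean, H. Garde, A. Jensen, *Discrete approximations to Dirac operators and norm resolvent convergence*, J. Spectr. Theory 12 (2022).
- [CS] J. Carrión, C. Schafhauser, *A topology on E-theory*, arXiv:2306.13757.
- [CvS] A. Connes, W. van Suijlekom, *Spectral truncations in noncommutative geometry and operator systems*, Comm. Math. Phys. 383 (2021).
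- [Da] M. Dadarlat, *On the topology of the Kasparov groups and its applications*, J. Funct. Anal. 228 (2005).
- [DE] M. Dadarlat, S. Eilers, *Asymptotic unitary equivalence in KK-theory*, K-Theory 23 (2001).
- [ELPW] S. Echterhoff, W. Lück, N. C. Phillips, S. Walters, *The structure of crossed products of irrational rotation algebras by finite subgroups of SL₂(ℤ)*, J. reine angew. Math. 639 (2010).
- [F] I. Farah, *A new bicommutant theorem*, Pacific J. Math. 288 (2017).
- [KL] D. Kerr, H. Li, *On Gromov–Hausdorff convergence for operator metric spaces*, arXiv:math/0411157.
- [L1] F. Latrémolière, *The Gromov–Hausdorff propinquity for metric spectral triples*, Adv. Math. 404 (2022).
- [L2] F. Latrémolière, *Continuity of the spectrum of Dirac operators of spectral triples for the spectral propinquity*, arXiv:2112.11000.
- [L3] F. Latrémolière, *Convergence of spectral triples on fuzzy tori to spectral triples on quantum tori*, Comm. Math. Phys. 388 (2021).
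- [L4] F. Latrémolière, *How to approximate the flat spectral triple of a quantum torus by fuzzy tori: a twisted tale*, arXiv:2607.01681.
- [L5] F. Latrémolière, *Metric spectral geometry of ℤᵈ-crossed products beyond equicontinuity*, arXiv:2610.05952.
- [NN] H. B. Nielsen, M. Ninomiya, *Absence of neutrinos on a lattice I*, Nuclear Phys. B 185 (1981).
- [R1] M. A. Rieffel, *Metrics on states from actions of compact groups*, Doc. Math. 3 (1998).
- [R2] M. A. Rieffel, *Dirac operators for matrix algebras converging to coadjoint orbits*, arXiv:2108.01136.
- [Sa] N. Salinas, *Relative quasidiagonality and KK-theory*, Houston J. Math. 18 (1992).
- [W] K. G. Wilson, *Quarks and strings on a lattice*, in New Phenomena in Subnuclear Physics, Plenum, 1977.
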